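\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{Periodic Schedules with Periods Close to the Degree}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph coloring}
\keywords{periodic scheduling, independent sets, list colouring, degree bounds}
\nolinenumbers
\hideLIPIcs

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
A periodic schedule of a graph gives each vertex an arithmetic progression of time steps, so that adjacent vertices receive disjoint progressions. We ask how small the period of a vertex can be in terms of its own degree $d$.

Amir, Kapah, Kopelowitz, Naor and Porat showed that period $2d$ is always possible, and that a vertex can be served once in every $d+1$ steps if periodicity is not required. They conjectured that periodic schedules cannot achieve $d+O(1)$.

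We prove this conjecture: every guarantee that holds on all graphs is at least $d+\Omega(\log d/\log\log d)$ for infinitely many $d$. We also show that the factor $2$ is unnecessary. For every $\eps>0$, every graph has a periodic schedule in which each vertex of degree $d$ has period at most $(1+\eps)d+C$, where $C$ depends only on $\eps$.
\end{abstract}

\section{Introduction and related work}

Neighbouring transmitters that share a radio channel have to take turns. It is convenient if each of them gets its turn at perfectly regular intervals, because it can then store its schedule as two numbers and sleep between turns. It is also natural to ask that a transmitter with few neighbours gets its turn often, however crowded the rest of the network may be.

Formally, a \emph{periodic schedule} of a graph gives each vertex $v$ a positive integer $p(v)$, its \emph{period}, and a residue $a(v)$ modulo $p(v)$. The vertex is \emph{active} at the times $t\in\Z$ with $t\equiv a(v)\pmod{p(v)}$, and adjacent vertices must never be active at the same time. We call a function $f$ \emph{achievable} if every graph has a periodic schedule with $p(v)\le f(\deg(v))$ for all $v$. Complete graphs show that an achievable function satisfies $f(d)\ge d+1$.

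Regular schedules are well studied when all clients compete for one resource, that is, on complete graphs. Bar-Noy, Nisgav and Patt-Shamir~\cite{BNP02} construct schedules with exact periods that approximate given frequencies. In pinwheel scheduling~\cite{HMRTV89}, only an upper bound on the gap between two turns is prescribed, and Kawamura~\cite{Kaw24} determined the density up to which such bounds can always be met.

For general graphs, the problem was introduced by Amir, Kapah, Kopelowitz, Naor and Porat~\cite{AKKNP16} as the \emph{holiday gathering problem}. They gave a schedule, not periodic in the above sense, in which each vertex of degree $d$ is active at least once in every $d+1$ steps. They also showed that $f(d)=2^{\lceil\log_2(d+1)\rceil}$ is achievable, which is at most $2d$ for $d\ge1$. To see this, process the vertices by decreasing degree. The period of the current vertex divides those of its earlier neighbours, so each of these neighbours excludes just one residue. Amir et al.\ conjectured that the two settings are separated, in the sense that periodic schedules need $d+\omega(1)$. To our knowledge, the conjecture has remained open and the factor $2$ has not been improved.

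The factor $2$ is a natural barrier. If the available periods form a divisibility chain, consecutive ones differ by a factor of at least $2$. If they do not, a single neighbour can exclude many residues, and it excludes all of them when the two periods are coprime.

\subparagraph{Our contribution.}
We first prove the conjecture, with an explicit rate of growth.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that every achievable function $f$ satisfies $f(d)\ge d+c\log d/\log\log d$ for infinitely many $d$.
\end{theorem}

One cannot ask for such a bound for all large $d$, since the schedule with powers of two has $f(d)=d+1$ whenever $d+1$ is a power of two. Our second result is that the leading constant can nevertheless be brought arbitrarily close to $1$.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there is a constant $C$ such that $f(d)=(1+\eps)d+C$ is achievable.
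\end{theorem}

The constant depends neither on the number of vertices nor on the maximum degree. By Theorem~\ref{thm:lower}, the statement is false for $\eps=0$. Table~\ref{tab:results} compares the bounds.

\begin{table}[ht]
\centering
\def\arraystretch{1.5}
\begin{tabular}{|l|l|l r|}
\hline
Time between turns & Schedule & Notes & Reference\\ \hline
$d+1$ & not periodic & optimal & \cite{AKKNP16}\\ \hline
$2d$ & periodic & upper bound & \cite{AKKNP16}\\ \hline
$(1+\eps)d+O_\eps(1)$ & periodic & upper bound & new\\ \hline
$d+\Omega(\log d/\log\log d)$ & periodic & lower bound, infinitely many $d$ & new\\ \hline
\end{tabular}
\vspace{.5em}
\caption{Bounds for a vertex of degree $d$ in an arbitrary graph.}
\label{tab:results}
\end{table}

\subsection{Notations}

Graphs are finite and simple, and from now on all schedules are periodic. We write $\Gamma(v)$ for the set of neighbours of $v$, $\Gamma[v]=\Gamma(v)\cup\{v\}$, and $H[U]$ for the subgraph of $H$ induced by $U$. We let $[k]=\{1,\dots,k\}$. By the Chinese remainder theorem, two vertices $u$ and $v$ are active at a common time if and only if
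\begin{equation}\label{eq:crt}
a(u)\equiv a(v)\pmod{\gcd(p(u),p(v))}.
\end{equation}

\subsection{Probabilistic tools}

We use the following two standard results.

\begin{lemma}[Local Lemma~\cite{EL75}]\label{lem:lll}
Consider finitely many events of probability at most $q$, each of which is mutually independent of all but at most $D$ of the others, where $D\ge1$. If $4qD\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[Bounded differences~\cite{McD89}]\label{lem:mcd}
Let $Z$ be a function of at most $N$ independent random variables, such that changing one variable changes $Z$ by at most $b$. For $y>0$, each of $\Pr[Z\ge\E Z+y]$ and $\Pr[Z\le\E Z-y]$ is at most $\exp(-2y^2/(Nb^2))$.
\end{lemma}

\subsection{Roadmap}

In Section~\ref{sec:lower}, we prove the lower bound. We use vertices of much higher degree to forbid a long interval of times at each vertex of a small clique. The lengths of the intervals are chosen so that each clique vertex effectively uses up two of the remaining times. The number-theoretic lemma that provides these lengths is proved in Appendix~\ref{sec:sieve}.

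Sections~\ref{sec:slot} and~\ref{sec:upper} prove the upper bound. The main case is that all periods are bounded multiples of one large number $N$. Time then splits into $N$ \emph{slots}, the residue classes modulo $N$, and we allow neighbours to share a slot only if they have the same period. In Section~\ref{sec:slot}, we fill one slot at random and show that this restriction costs almost nothing. In Section~\ref{sec:upper}, we combine the slots by the semi-random method (see~\cite{MR02}), and then reduce arbitrary degrees to the main case.

\section{A \texorpdfstring{$d+\Omega(\log d/\log\log d)$}{d + Omega(log d / log log d)} lower bound}
\label{sec:lower}

If $f(d)$ is close to $d$, a large clique must be active at almost all times. We first use this to impose forbidden times on any graph of our choice. We then apply it to a small clique.

\subsection{Forbidding an interval}

\begin{lemma}\label{lem:forbid}
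Let $f$ be achievable, with $f(d)\le(1+o(1))d$. Let $F$ be a graph with a positive integer $K_v$ for each vertex $v$. Then $F$ has a schedule in which each $v$ has period at most $f(\deg_F(v)+K_v)$ and is inactive at the times $1,\dots,K_v$.
\end{lemma}
\begin{proof}
Let $K=\max_vK_v$. Let $L\ge K$ be a common multiple of all positive integers up to $\max_v f(\deg_F(v)+K_v)$. We keep these numbers fixed and let $D$ tend to infinity.

Draw $K(2L)^KD$ tuples independently and uniformly from $[D]^K$. Given sets $S_1,\dots,S_K\subseteq[D]$ of size at least $D/(2L)$, the probability that no tuple lies in $S_1\times\dots\times S_K$ is at most $e^{-KD}$. There are at most $2^{KD}$ choices of the sets. Moreover, the number of tuples containing a given element is binomial with mean $O(1)$, so it exceeds $\sqrt D$ with probability $o(1/D)$. We can therefore fix a family of tuples that meets every such product and uses each element at most $\sqrt D$ times.

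Start with a clique on $[D]$. For each tuple $(w_1,\dots,w_K)$ of the family that has distinct entries, add a copy of $F$ and join its vertex $v$ to $w_1,\dots,w_{K_v}$. Each copy of $v$ has degree $\deg_F(v)+K_v$, and each clique vertex has degree $(1+o(1))D$. Take a schedule of this graph that respects $f$.

Each clique vertex has a first positive active time. These $D$ times are distinct and at most $(1+o(1))D$, so they include all but $o(D)$ of the times in $[D]$. For $i\in[K]$, let $S_i$ consist of the clique vertices whose first time is congruent to $i$ modulo $L$. The sets $S_i$ are disjoint and have size at least $D/L-o(D)\ge D/(2L)$. Hence some copy of $F$ is attached to a tuple with $w_i\in S_i$ for all $i$.

In this copy, every period divides $L$. If $v$ were active at a time $i\in[K_v]$, it would be active at all times congruent to $i$ modulo $L$, and so it would clash with its neighbour $w_i$. The schedule of this copy is the one we need.
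\end{proof}

\subsection{A clique that does not fit}

The next lemma gives short ranges of integers that have no large common factors with one another.

\begin{lemma}\label{lem:sieve}
For every sufficiently large $W$ there are integers $T_1,\dots,T_W$ with $2W<T_i\le W^{O(W)}$ such that, for all $i\ne j$ and all $g,g'\in[W]$,
\[\gcd(T_i-g,\,T_j-g')=\gcd(g,g').\]
\end{lemma}
\begin{proof}
The proof is a sieve argument, given in Appendix~\ref{sec:sieve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $f(d)\le(1+o(1))d$, as the theorem is immediate otherwise. Let $k$ be large, let $W=2k$, and take $T_1,\dots,T_{k+1}$ from Lemma~\ref{lem:sieve}. Put
\[K_i=T_i-W-1,\qquad d_i=K_i+k.\]
We show that $f(d_i)>d_i+k$ for some $i$. Since $k\le d_i\le k^{O(k)}$ and $k$ is arbitrarily large, this proves the theorem.

Suppose instead that $f(d_i)\le d_i+k=T_i-1$ for all $i$. By Lemma~\ref{lem:forbid}, the clique on $[k+1]$ has a schedule in which vertex $i$ has period $T_i-g_i$, for some $g_i\ge1$, and is inactive at the times $1,\dots,K_i$. Let $-z_i$ be its last active time that is not positive. Its next active time satisfies
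\[-z_i+T_i-g_i\ge K_i+1=T_i-W,\]
so $0\le z_i<z_i+g_i\le W$.

The $W+2$ numbers $z_i$ and $z_i+g_i$ all lie in $\{0,\dots,W\}$. Two of them are therefore equal, and these belong to different vertices $i$ and $j$. It follows that $z_i-z_j$ is one of $0$, $g_j$, $-g_i$ and $g_j-g_i$, and hence a multiple of $\gcd(g_i,g_j)$. By Lemma~\ref{lem:sieve}, this is the greatest common divisor of the periods of $i$ and $j$. So $i$ and $j$ clash by~\eqref{eq:crt}, a contradiction.
\end{proof}

\section{Filling one slot}
\label{sec:slot}

In this section, $Q$ is a fixed positive integer and $H$ is a graph of maximum degree at most $QN$. Each vertex has a \emph{type} $s(v)\in[Q]$ and is meant to receive the period $Ns(v)$. A \emph{constant} is a quantity that depends on neither $N$ nor $H$, and we assume that $N$ is sufficiently large in terms of the constants.

For $0\le\tau<N$, the residues of $v$ in slot $\tau$ are $\tau+Na$ with $0\le a<s(v)$. We describe the use of a slot by a \emph{pattern}. It gives each vertex $v$ either a value in $\{0,\dots,s(v)-1\}$ or the symbol $\bot$, subject to the following rule: if two adjacent vertices both have values, then their types are equal and their values are different. The corresponding residues then do not clash.

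We start from a random independent set, which is a pattern that uses only the value $0$. For each type $j$ in turn, we then replace the part of type $j$ by $j$ nearly disjoint copies of it. Each copy has the original distribution, and all of them are compatible with the other types. To apply the Local Lemma later, we keep the whole construction local.

\subsection{Seed processes}

A \emph{labelling of density $\lambda$} gives the vertices independent random labels $\omega(v)$ from finite sets, with $\Pr[\omega(v)\ne\emptyset]\le\lambda/N$. The vertices whose label is not $\emptyset$ are its \emph{seeds}.

A \emph{seed process} of density $\lambda$ and radius $r$ is such a labelling together with a deterministic map $\Phi$ from labellings to patterns. We require that $\Phi_v(\omega)=\bot$ if $v$ is not a seed. If $v$ is a seed, then $\Phi_v(\omega)$ may depend only on the vertices within distance $r$ of $v$ in the subgraph induced by the seeds, and on their labels.

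Note that if $U$ contains all seeds, then $\Phi_v(\omega)$, for $v\in U$, is determined by the labels in the ball of radius $r$ around $v$ in $H[U]$. Balls of seeds are usually of constant size.

\begin{lemma}\label{lem:ball}
Let $U$ be the seed set of a labelling of density $\lambda$. The probability that $v\in U$ and the ball of radius $r$ around $v$ in $H[U]$ has more than $B$ vertices is at most $\lambda(1+\lambda Q)^r/(BN)$.
\end{lemma}
\begin{proof}
The expected number of paths of length $i$ in $H[U]$ that start at $v$ is at most $(QN)^i(\lambda/N)^{i+1}$. Sum over $0\le i\le r$ and apply Markov's inequality.
\end{proof}

\subsection{One independent set}

The first step is a local form of greedy fractional colouring with vertex-dependent demands, as studied by Kelly and Postle~\cite{KP24}. Fix constants $\gamma,\kappa>0$ and $J$. We call numbers $x_v\in[0,\kappa/N]$ \emph{admissible} if there are ranks $\rho(v)\in\{0,\dots,J\}$ such that, for every $v$,
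\begin{equation}\label{eq:admissible}
\sum_{u\in\Gamma[v]:\ \rho(u)\le\rho(v)}x_u\le1-\gamma.
\end{equation}

\begin{lemma}\label{lem:base}
Let $(x_v)$ be admissible and let $\eta>0$ be a constant. There is a seed process of constant density and radius that uses only $\bot$ and $0$, and satisfies $x_v-\eta/N\le\Pr[\Phi_v=0]\le x_v$ for all $v$.
\end{lemma}
\begin{proof}
Let $M=\lceil Q\kappa^2/(\gamma\eta)\rceil$. We build an independent set by running $M$ phases for each rank, in increasing order of rank. Consider a phase for the rank of $v$. Call $v$ \emph{free} if no vertex of $\Gamma[v]$ has joined the set in an earlier phase. The vertex $v$ tosses an independent coin that shows heads with probability $x_v/(M\Pr[v\text{ is free}])$. It joins the set if it is free, its coin shows heads, and no neighbour has heads in this phase.

By induction, each vertex $u$ joins with probability at most $x_u/M$ in each of its phases. So \eqref{eq:admissible} gives $\Pr[v\text{ is free}]\ge\gamma$, and every coin has heads probability at most $\kappa/(\gamma MN)$. The coins of a phase are independent of the earlier phases. Hence $v$ joins in a given one of its phases with probability between $(1-Q\kappa/(\gamma M))x_v/M$ and $x_v/M$. A vertex joins at most once, so summing over the phases gives the stated bounds.

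The label of a vertex is the set of phases in which it has heads. The density is at most $\kappa/\gamma$, and the radius is at most the number of phases, $(J+1)M$.
\end{proof}

\subsection{Copying a type}

A natural way to copy the part of type $j$ is to resample it conditionally on all the rest. This device appears in proofs of information inequalities~\cite{ZY98} and in the entropy approach to Sidorenko's conjecture~\cite{Sze14}. Exact conditional sampling is not local, however. We instead condition on a noisy record of the other types, and run a Metropolis chain~\cite{Met53} for a constant number of steps. The noise ensures that no seed of type $j$ is held in place by the record.

\begin{lemma}\label{lem:copy}
Let $\Phi$ be a seed process of constant density and radius in which vertices of type $j$ use only $\bot$ and $0$. For every constant $\eta>0$, there is a seed process $\Phi'$ of constant density and radius such that, for all $v$ and all $0\le a<s(v)$,
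\begin{align*}
\Pr[\Phi_v=a]-\eta/N&\le\Pr[\Phi'_v=a]\le\Pr[\Phi_v=a]&&\text{if }s(v)\ne j,\\
\Pr[\Phi_v=0]-\eta/N&\le\Pr[\Phi'_v=a]\le\Pr[\Phi_v=0]&&\text{if }s(v)=j.
\end{align*}
\end{lemma}
\begin{proof}
Let $\Phi$ have density $\lambda\ge1$ and radius $r$, and assume that $\eta\le1$. Let $V_j$ be the set of vertices of type $j$, and put $\xi=\eta/(Q\lambda)$.

Draw a labelling $\omega_0$ for $\Phi$. Independently for each seed $v\notin V_j$, record a symbol $Y(v)$: with probability $1-\xi$ it is $\Phi_v(\omega_0)$, and otherwise it is uniform in $\{\bot,0,\dots,Q-1\}$. We never change $Y$ or the labels outside $V_j$. The probability of the record $Y$ given a labelling $\omega$ with these labels is
\[\mathcal L(\omega)=\prod_{\text{seeds }v\notin V_j}\Bigl((1-\xi)\,\mathbf 1[Y(v)=\Phi_v(\omega)]+\frac{\xi}{Q+1}\Bigr).\]
Every factor lies between $\xi/(Q+1)$ and $1$.

\subparagraph{The chain.}
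One step changes the current labelling $\omega$ as follows.
\begin{enumerate}
\item Each $u\in V_j$ draws a fresh label $\tilde\omega(u)$ from its original distribution. Let $U$ consist of the seeds of $\omega$ and the vertices whose fresh label is not $\emptyset$.
\item Each vertex of $U\cap V_j$ is marked with probability $1/2$. A marked vertex is \emph{chosen} if no other marked vertex is within distance $2r$ of it in $H[U]$.
\item Each chosen $u$ independently swaps $\omega(u)$ with $\tilde\omega(u)$, with probability $\min\{1,\mathcal L(\omega^u)/\mathcal L(\omega)\}$. Here $\omega^u$ is $\omega$ with only this one swap made.
\end{enumerate}
Let $\omega_t$ be the labelling after $t$ steps. We claim that $(\omega_t,Y)$ has the same distribution as $(\omega_0,Y)$.

Suppose that this holds before a step. Condition on $Y$, on the labels outside $V_j$, on the unordered pairs $\{\omega(u),\tilde\omega(u)\}$ and on the marks. This determines $U$ and the chosen vertices. Condition also on the order of the pair at every vertex that is not chosen. The two labels of a pair have the same prior distribution, so the remaining orders have probability proportional to $\mathcal L(\omega)$. A ball of radius $r$ in $H[U]$ contains at most one chosen vertex, so each factor of $\mathcal L$ depends on at most one of these orders. The orders are therefore independent. The third operation is the Metropolis update for each of their distributions, and it preserves them. This proves the claim.

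\subparagraph{Seeds are short-lived.}
Choose a constant integer $B$ with $2\lambda(1+2\lambda Q)^{2r}/B\le\eta/(3Q)$, and put $\beta=(\xi/(2Q+2))^B$. Then choose a constant integer $S$ with $(1-\beta)^S\lambda\le\eta/(3Q)$.

Fix $u\in V_j$ and a time $t$. Let $A_i$ be the event that $u$ is a seed of $\omega_t$ and does not swap in the next $i$ steps. In every step, $U$ is the seed set of a labelling of density $2\lambda$. By Lemma~\ref{lem:ball}, the probability that $u\in U$ and its ball of radius $2r$ in $H[U]$ has more than $B$ vertices is at most $\eta/(3QN)$.

Suppose that, given the past and the fresh labels, $u\in U$ and this ball has at most $B$ vertices. Then $u$ is chosen with probability at least $2^{-B}$. Its swap changes at most $B$ factors of $\mathcal L$, so altogether it swaps with probability at least $\beta$. It follows that
\[\Pr[A_{i+1}]\le(1-\beta)\Pr[A_i]+\beta\cdot\frac{\eta}{3QN}.\]
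As $\Pr[A_0]\le\lambda/N$, we get $\Pr[A_S]\le2\eta/(3QN)$.

Now let $t+S\le t'\le t+QS$. If $u$ is a seed of both $\omega_t$ and $\omega_{t'}$, then either $A_S$ holds or one of the fresh labels that $u$ draws in between is not $\emptyset$. Those labels are independent of $\omega_t$, so for large $N$,
\begin{equation}\label{eq:twice}
\Pr[u\text{ is a seed of both }\omega_t\text{ and }\omega_{t'}]\le\frac{2\eta}{3QN}+\frac{QS\lambda^2}{N^2}\le\frac{\eta}{QN}.
\end{equation}

\subparagraph{The new pattern.}
For $0\le a<j$, let $\phi^a=\Phi(\omega_{aS})$. For $v\notin V_j$, let $\Phi'_v$ be the common value of $\phi^0_v,\dots,\phi^{j-1}_v$ if they all agree, and $\bot$ otherwise. For $v\in V_j$, let $\Phi'_v$ be the least $a$ with $\phi^a_v=0$, and $\bot$ if there is none.

We check that this is a pattern. Two vertices outside $V_j$ that have values in $\Phi'$ have the same values in $\phi^0$. If $u\in V_j$ has value $a$ and $v\notin V_j$ has a value, then both have values in $\phi^a$, so they are not adjacent. If two vertices of $V_j$ both have value $a$, then both have value $0$ in $\phi^a$, so again they are not adjacent.

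Each $\phi^a$ is distributed as $\Phi(\omega_0)$, which gives the upper bounds in the lemma. For $v\in V_j$, the lower bound follows by applying~\eqref{eq:twice} to each of the fewer than $Q$ earlier copies. For $v\notin V_j$, we can have $\Phi'_v\ne\phi^0_v$ only if $v$ is a seed and $\phi^a_v\ne Y(v)$ for some $a$. Since $(\omega_{aS},Y)$ is distributed as $(\omega_0,Y)$, this has probability at most $Q\xi\lambda/N=\eta/N$.

Finally, $\Phi'$ is a seed process. The new label of $v$ lists $\omega_0(v)$, the fresh labels of $v$, and the random numbers that $v$ uses for its record, marks and swaps. Only finitely many probabilities occur, so these numbers can be taken from finite sets. If $\omega_0(v)$ and all the fresh labels are $\emptyset$, none of the other numbers is used, and we declare the new label to be $\emptyset$. The density is at most $(QS+1)\lambda$. Each step looks only within distance $2r$ in the subgraph induced by the new seeds, so the radius is at most $2r(QS+1)$.
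\end{proof}

\begin{corollary}\label{cor:slot}
Let $(x_v)$ be admissible and let $\eta>0$ be a constant. There is a seed process of constant density and radius with
\[x_v-\eta/N\le\Pr[\Phi_v=a]\le x_v\qquad\text{for all $v$ and all $0\le a<s(v)$.}\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:base}, and then Lemma~\ref{lem:copy} for $j=2,\dots,Q$, each time with $\eta/Q$ in place of $\eta$. Copying one type gives no new values to the other types, so each application is valid.
\end{proof}

\section{Schedules with periods \texorpdfstring{$(1+\eps)d+O(1)$}{(1+epsilon)d + O(1)}}
\label{sec:upper}

We first use Corollary~\ref{cor:slot} to schedule a whole graph whose periods are bounded multiples of $N$. We allow each vertex to have a list of permitted residues, which will later account for its neighbours of much higher degree. We then split an arbitrary graph into instances of this kind.

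\subsection{Periods with a large common factor}

\begin{theorem}\label{thm:list}
For every positive integer $Q$ there is an $N_0$ with the following property. Let $N\ge N_0$ and let $H$ be a graph. Suppose that each vertex has a type $s(v)\in[Q]$ and a list $L(v)$ of residues modulo $Ns(v)$, with
\[|L(v)|\ge\deg(v)+N.\]
Then $H$ has a schedule with $p(v)=Ns(v)$ and $a(v)\in L(v)$ for all $v$.
\end{theorem}
\begin{proof}
The hypothesis implies that $H$ has maximum degree at most $QN$. We use the constants
\[\gamma=\frac1{20Q},\quad c=\Bigl(\frac\gamma2\Bigr)^{32Q^3},\quad\theta=\frac{c}{5Q^2},\quad k=\Bigl\lceil\frac1{\theta\gamma}\Bigr\rceil,\quad T=4Qk,\quad\delta=\frac{c}{16QT}.\]
Split the $N$ slots into $T$ groups of at most $2N/T$ slots each. Group $t$ will be filled in round $t$, and the vertices left after $T$ rounds will be scheduled greedily. Let $\ell_t(v)\le2QN/T$ be the number of residues of $L(v)$ in the slots of group $t$.

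\subparagraph{Assigning rounds to the vertices.}
Each vertex $v$ takes part in a set $P(v)$ of $k$ rounds. Choose these sets to minimise
\[\frac1k\sum_{uv\in E(H)}|P(u)\cap P(v)|-\sum_v\sum_{t\in P(v)}\ell_t(v).\]
Let $\Gamma_t(v)=\{u\in\Gamma(v):t\in P(u)\}$, and call $\ell_t(v)-|\Gamma_t(v)|/k$ the \emph{surplus} of round $t$ at $v$. By minimality, $P(v)$ consists of $k$ rounds of largest surplus at $v$. The surpluses at $v$ add up to $|L(v)|-\deg(v)\ge N$. If a round in $P(v)$ had surplus less than $N/(2T)$, their sum would be less than $k\cdot2QN/T+N/2=N$. So every $t\in P(v)$ has surplus at least $N/(2T)\ge5\gamma\ell_t(v)$, which gives
\begin{equation}\label{eq:plan}
|\Gamma_t(v)|\le(1-5\gamma)\,k\ell_t(v)\qquad\text{and}\qquad\frac N{8Q}\le k\ell_t(v)\le\frac N2.
\end{equation}

\subparagraph{Invariants.}
When $i$ of the rounds in $P(v)$ have been completed, let $R(v)=1-(1-\theta)i/k$. The \emph{weight} $w(v)$ is $1/R(v)$ if $v$ is still unscheduled, and $0$ otherwise. Thus an unscheduled vertex has weight between $1$ and $1/\theta$.

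In a round, vertices will receive \emph{offers} of residues, and they will use only residues offered to them. A slot of a completed round is \emph{vacant for $v$} if no neighbour of $v$ received an offer in it. After $t$ rounds, we maintain the following for every vertex $v$.
\begin{enumerate}
\item For each $W\in\{\Gamma(v),\Gamma_1(v),\dots,\Gamma_T(v)\}$, we have $\sum_{u\in W}w(u)\le|W|+t\delta N$.
\item If $\sigma$ slots of the first $t$ groups meet $L(v)$, then at least $c\sigma-t\delta N$ of these are vacant for $v$.
\end{enumerate}
Both invariants hold for $t=0$.

\subparagraph{Running a round.}
The \emph{participants} in round $t$ are the unscheduled vertices $v$ with $t\in P(v)$. For each of them, let
\[x_v=\frac{w(v)}{(1-\gamma)^2\,k\ell_t(v)},\qquad\rho(v)=\Bigl\lfloor\log_{1/(1-\gamma)}\frac{N}{k\ell_t(v)}\Bigr\rfloor.\]
By~\eqref{eq:plan}, the ranks are non-negative and bounded by a constant, and
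\begin{equation}\label{eq:xbounds}
\frac2N\le x_v\le\frac{16Q\,w(v)}{N}\le\frac{16Q}{\theta N}.
\end{equation}
If $\rho(u)\le\rho(v)$, then $\ell_t(u)\ge(1-\gamma)\ell_t(v)$. In the graph induced by the participants, the sum in~\eqref{eq:admissible} is therefore at most
\[\frac{|\Gamma_t(v)|+T\delta N+1/\theta}{(1-\gamma)^3\,k\ell_t(v)}\le\frac{1-4\gamma}{(1-\gamma)^3}\le1-\gamma.\]
Here we used Invariant~1, the bounds~\eqref{eq:plan}, and $T\delta N+1/\theta\le\gamma N/(8Q)$ for large $N$. So $(x_v)$ is admissible. We apply Corollary~\ref{cor:slot} to this graph with $\eta=\gamma$, and obtain a seed process of constant density $\lambda$ and constant radius $r$.

Run this process independently in every slot $\tau$ of group $t$, and then erase each value independently with probability $\gamma/2$. A participant that keeps the value $a$ in slot $\tau$ is offered the residue $\tau+Na$. Every participant that is offered a residue in its list is scheduled with one such residue. Neighbours scheduled in different slots never clash, and neighbours scheduled in the same slot do not clash by the definition of a pattern.

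\subparagraph{Expected values.}
By~\eqref{eq:xbounds}, a participant $v$ is offered any given residue of group $t$ with probability at least $(1-\gamma/2)(x_v-\gamma/N)\ge(1-\gamma)x_v$. These events are disjoint within a slot and independent between slots. Hence $v$ remains unscheduled with probability at most
\[\exp\bigl(-(1-\gamma)x_v\ell_t(v)\bigr)=\exp\Bigl(-\frac1{(1-\gamma)kR(v)}\Bigr)\le1-\frac1{kR(v)}.\]
The last step uses $1/(kR(v))\le\gamma$ and the inequality $-\ln(1-y)\le y/(1-y)$. Since $R(v)$ decreases by at most $1/k$ in the round, the expected new weight of $v$ is at most its old weight. The weights of the other vertices do not change.

Now let $v$ be any vertex, and let $X_\tau$ be the number of its neighbours that have a value in slot $\tau$ before the erasures. By Corollary~\ref{cor:slot}, \eqref{eq:xbounds} and Invariant~1,
\[\E X_\tau\le Q\cdot\frac{16Q}{N}\cdot2QN=32Q^3.\]
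By convexity, the slot is vacant for $v$ with probability $\E[(\gamma/2)^{X_\tau}]\ge c$.

\subparagraph{Maintaining the invariants.}
The slots are independent. By Lemma~\ref{lem:mcd}, Invariant~2 fails at $v$ with probability at most $\exp(-2\delta^2N)$.

For Invariant~1, fix $W$ and let $Z$ be its new total weight. Let $Z^*\ge Z$ be the total that we would obtain by ignoring all offers in slots with $X_\tau>B$. The number $X_\tau$ is at most the number of seeds in $\Gamma(v)$, so $\E X_\tau^2\le(1+\lambda Q)^2$. For a sufficiently large constant $B$, we thus have
\[\E Z^*\le\E Z+\frac1\theta\sum_\tau\E\bigl[X_\tau\mathbf 1[X_\tau>B]\bigr]\le\E Z+\frac{N(1+\lambda Q)^2}{\theta B}\le\E Z+\frac{\delta N}2.\]
Changing the outcome of one slot changes $Z^*$ by at most $B/\theta$. By Lemma~\ref{lem:mcd}, the total weight of $W$ grows by more than $\delta N$ with probability $e^{-\Omega(N)}$.

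The event that some invariant fails at $v$ therefore has probability $e^{-\Omega(N)}$. It is determined by the labels and erasure coins of the vertices within distance $r+1$ of $v$ in $H$. So it is mutually independent of all but at most $(QN+1)^{2r+2}$ of these events. For large $N$, Lemma~\ref{lem:lll} gives an outcome of the round in which all the invariants hold.

\subparagraph{The remaining vertices.}
After the last round, every unscheduled vertex has weight $1/\theta$. By Invariant~1, each vertex has at most $2\theta QN=2cN/(5Q)$ unscheduled neighbours. Its list meets at least $N/Q$ slots, and by Invariant~2 at least $cN/Q-T\delta N\ge cN/(2Q)$ of these are vacant for it. We can therefore give the unscheduled vertices such slots greedily, so that adjacent ones receive different slots. Each of them then takes a residue of its list in its slot.
\end{proof}

\subsection{Arbitrary degrees and full construction}

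Theorem~\ref{thm:list} handles a \emph{band} of degrees whose ratios are bounded. If we leave a gap between consecutive bands, we can make all periods in a lower band divide all periods in a higher one. We can then schedule the bands from the top down, as in the construction of Amir et al. To serve the degrees that fall in the gaps, we interleave several such systems of bands, with their gaps in different places.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose an integer $m\ge2$ with $m(m+1)/(m-1)^2\le1+\eps$. Let $F=(2m)!$, let $A\ge F$ be a power of two, and let $Q=FA^m$. Take an integer $N_0$ as in Theorem~\ref{thm:list}. For $0\le i<m$ and $h\ge0$, put $N_{i,h}=N_0A^iQ^h$. The $h$th band of \emph{system} $i$ is the interval
\[[\,mN_{i,h},\ mN_{i,h}A^m).\]
The gap between this band and the next is $mN_0Q^h\cdot[A^{m+i},FA^{m+i})$. For fixed $h$, these gaps are pairwise disjoint because $F\le A$, and they lie in $mN_0Q^h\cdot[A^m,A^{2m})$. Since $Q\ge A^m$, gaps with different $h$ are disjoint as well.

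Give each vertex the \emph{target}
\[b(v)=\frac{m\deg(v)}{(m-1)^2}+mN_0A^m.\]
It is at least the start of the first band in every system, and it lies in at most one gap. So at least $m-1$ systems have a band containing $b(v)$. Assign each vertex to one such system, so that the number of edges inside systems is as small as possible. As in the partition argument of Lov\'asz~\cite{Lov66}, each $v$ then has at most $\deg(v)/(m-1)$ neighbours in its own system, since otherwise we could move it and decrease this number.

Suppose that $v$ is assigned to system $i$ and that $b(v)$ lies in its $h$th band. Write $N=N_{i,h}$. Choose the integer $y\ge0$ for which $m\le b(v)/(2^yN)<2m$, and set
\[s(v)=2^y\Bigl\lceil\frac{b(v)}{2^yN}\Bigr\rceil.\]
The first factor divides $A^m$ and the second divides $F$, so $s(v)$ divides $Q$. As $N\le b(v)/m$, we also have
\begin{equation}\label{eq:target}
\frac{\deg(v)}{m-1}+N\le b(v)\le Ns(v)\le\Bigl(1+\frac1m\Bigr)b(v).
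\end{equation}

We schedule each system separately, with the periods $Ns(v)$, starting from its highest non-empty band. When we reach band $h$, the periods of all scheduled vertices are multiples of $N_{i,h+1}=NQ$, and hence of $Ns(v)$ for every $v$ in the band. Each scheduled neighbour of $v$ thus excludes exactly one residue modulo $Ns(v)$. Let $L(v)$ consist of the remaining residues. By~\eqref{eq:target}, $|L(v)|$ is at least $N$ plus the number of neighbours of $v$ in the same system and band. Theorem~\ref{thm:list} now extends the schedule to this band.

Finally, we interleave the systems: time $t$ of system $i$ becomes time $mt+i$. Vertices in different systems are then never active together. By~\eqref{eq:target}, the period of $v$ is
\[mNs(v)\le(m+1)\,b(v)\le(1+\eps)\deg(v)+m(m+1)N_0A^m,\]
and the last term depends only on $\eps$.
\end{proof}

\section{Conclusion}

We have shown that periodic schedules cannot match the bound $d+1$ up to an additive constant, as conjectured by Amir et al., and that they can match it up to a factor $1+\eps$ and an additive constant.

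Our bounds do not determine the order of the excess $f(d)-d$. In particular, we do not know whether $d+O(d^{1-\beta})$ is achievable for some $\beta>0$. The proof of Theorem~\ref{thm:lower} uses integers divisible by all numbers up to $W$, so it cannot give more than a logarithmic excess.

The constant in Theorem~\ref{thm:upper} is very large, because each use of Lemma~\ref{lem:copy} increases the radius substantially. It would be interesting to find a simple schedule that improves on the factor $2$ already for moderate degrees.

\appendix

\section{Ranges without large common factors}
\label{sec:sieve}

We prove Lemma~\ref{lem:sieve} by Brun's pure sieve (see~\cite{HR74}). The only fact about primes that we need is Mertens' theorem: the sum of $1/q$ over the primes $q\le x$ is $\ln\ln x+b+o(1)$ for an absolute constant $b$.

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Let $\Lambda=((2W)!)^2$ and $M=W^{200W}$. We will take $T_i=\Lambda n_i$ with $n_i\in[M]$, so that $2W<T_i\le W^{O(W)}$.

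For $g\in[W]$, the integer $T_i/g$ is divisible by every prime up to $2W$. Hence $T_i-g=g\,(T_i/g-1)$, where the second factor has only prime factors greater than $2W$. It is therefore enough to ensure that no prime greater than $2W$ divides both $T_i-g$ and $T_j-g'$ with $i\ne j$.

Suppose that $n_1,\dots,n_{i-1}$ have been chosen. Let $\mathcal P$ be the set of primes greater than $2W$ that divide some $T_j-g$ with $j<i$ and $g\in[W]$. For large $W$, we have $|\mathcal P|\le W^2\log_2(\Lambda M)\le W^4$.

Call $n$ \emph{bad for $q\in\mathcal P$} if $q$ divides $\Lambda n-g$ for some $g\in[W]$. As $\Lambda$ is invertible modulo $q$, exactly $W$ residue classes modulo $q$ are bad. Put $y_q=W/q\le1/2$. The primes of $\mathcal P$ above $W^4$ have reciprocal sum at most $1$, so Mertens' theorem gives
\[\mu:=\sum_{q\in\mathcal P}y_q\le W(\ln4+1+o(1))\le3W.\]

For $I\subseteq\mathcal P$, the Chinese remainder theorem shows that the number of $n\in[M]$ that are bad for all $q\in I$ differs from $M\prod_{q\in I}y_q$ by at most $W^{|I|}$. We truncate inclusion--exclusion at the odd order $h=30W+1$. By Bonferroni's inequality, the number of $n\in[M]$ that are bad for no prime of $\mathcal P$ is at least
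\[M\Bigl(\prod_{q\in\mathcal P}(1-y_q)-\sum_{l>h}\frac{\mu^l}{l!}\Bigr)-\sum_{l=0}^{h}\bigl(W|\mathcal P|\bigr)^l.\]
The product is at least $e^{-2\mu}\ge e^{-6W}$. For $l>h$, we have $\mu^l/l!\le(e\mu/l)^l\le e^{-l}$, so the first sum is at most $e^{-30W}$. The last sum is at most $2W^{5h}\le W^{160W}$. The whole expression is thus positive for large $W$, and we can choose $n_i$ to be bad for no prime of $\mathcal P$.
\end{proof}

\end{document}
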